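\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Disproving and correcting F\"uredi's conjecture\\
on minimal graphs with $k$ short paths between any two vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$P_k$-critical} if any two of its vertices are joined by at least $k$ paths of length at most~$2$, and no edge can be deleted without losing this property. For $k=1$ these are the diameter-$2$-critical graphs. In 1992, F\"uredi proposed an extension of the Murty-Simon conjecture to all $k$: the largest $P_k$-critical graph of order $n$ should be complete tripartite, with $n^2/4+O(kn)$ edges. We show that this is false for every $k\geq 3$, by constructing $P_k$-critical graphs with $\frac{k}{2(k+2)}n^2-O(kn)$ edges. Our main result is that this construction is asymptotically optimal for every $k$ above an absolute constant: the maximum number of edges is then $\frac{k}{2(k+2)}n^2+O(kn^{3/2})$. The proof assigns edges to critical pairs and counts the non-edges that remain free. It does not use the Regularity Lemma. For every fixed $k$, we also obtain the upper bound $\frac{k}{2(k+1)}n^2+o(n^2)$.
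\end{abstract}

\section{Introduction}

For two distinct vertices $u,v$ of a graph, let $p(u,v)$ be the number of paths of length at most~$2$ between them. Thus $p(u,v)$ is the number of their common neighbours, plus one if they are adjacent. A graph has \emph{property $P_k$} if $p(u,v)\geq k$ for all pairs, that is, if its diameter is at most~$2$ after the deletion of any $k-1$ edges. It is \emph{$P_k$-critical} if it has property $P_k$ and none of its proper spanning subgraphs does. The minimum number of edges of a graph with property $P_k$ was studied by Murty~\cite{Murty} and by Bollob\'as and Erd\H{o}s~\cite{BE}. We are interested in the \emph{maximum} number of edges of a $P_k$-critical graph of order $n>k$, which we denote by $f_k(n)$.

For $n\geq 3$, the $P_1$-critical graphs are the diameter-$2$-critical graphs. The Murty-Simon conjecture (see~\cite{CH,Plesnik}) states that $f_1(n)=\lfloor n^2/4\rfloor$, and that only the balanced complete bipartite graph is extremal. F\"uredi~\cite{Furedi} proved it for very large $n$. Hanson and Wang~\cite{HW} proved the bound for graphs with a dominating edge, and Dailly, Foucaud and Hansberg~\cite{DFH} strengthened it for the non-bipartite ones. The full conjecture was recently proved by Das and Fox~\cite{DF}. For the analogous problem with larger diameter, see~\cite{LM,WZZ}.

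Consider now the complete tripartite graph with one part of size $k-1$ and two large parts. Two vertices taken from different large parts are joined by exactly $k$ paths of length at most~$2$, and every edge lies on such a path. Hence this graph is $P_k$-critical. In the concluding section of~\cite{Furedi}, F\"uredi conjectured that one cannot do better.\footnote{We paraphrase the conjecture in our own notation. Its lower-order terms play no role here, since Theorem~\ref{thm:all} excludes every bound of the form $n^2/4+o(n^2)$.}

\begin{conjecture}[F\"uredi~\cite{Furedi}]\label{conj}
We have $f_k(n)\leq (k-1)(n-k+1)+\left\lfloor (n-k+1)^2/4\right\rfloor$.
\end{conjecture}

We are not aware of any progress on Conjecture~\ref{conj} for $k\geq 2$. Our first result shows that, from $k=3$ on, even its leading term is wrong.

\begin{theorem}\label{thm:all}
For every fixed $k\geq 2$ and all $n\geq (k+2)^2+2k$,
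\[
\frac{k}{2(k+2)}\,(n-2k)^2\;\leq\; f_k(n)\;\leq\;\frac{k}{2(k+1)}\,n^2+o(n^2).
\]
In particular, Conjecture~\ref{conj} fails for every $k\geq 3$ and all sufficiently large $n$.
\end{theorem}

This raises the problem of finding the true constant. Our main theorem solves it for all but finitely many values of $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for all $n>k\geq k_0$,
\[
f_k(n)\leq \frac{k}{2(k+2)}\,n^2+3kn^{3/2}.
\]
Consequently, $f_k(n)/n^2$ tends to $\frac{k}{2(k+2)}$ for every fixed $k\geq k_0$.
\end{theorem}

The proof builds on the method of Hanson and Wang~\cite{HW}, in the form developed in~\cite{DFH}. There, the vertices are split into two parts, and every edge inside a part is assigned to a pair across the partition for which it is critical. The edge is oriented according to this assignment, and the bound is improved by finding \emph{free} non-edges, which the assignment does not use. Two things change in our setting. A pair may receive $k$ edges instead of one, and there is no dominating edge to provide the partition, so we split the vertices by degree. The free non-edges then pay for most of the edges at vertices of small degree.

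Section~\ref{sec:main} is devoted to Theorem~\ref{thm:main}. Section~\ref{sec:all}, which can be read independently, contains the construction and the proof of Theorem~\ref{thm:all}. Section~\ref{sec:conclu} lists what remains open.

\section{The asymptotically sharp bound for large $k$}\label{sec:main}

We prove Theorem~\ref{thm:main} in a more general form, which behaves well under vertex deletion and is stated in Section~\ref{sec:prelim}. In Section~\ref{sec:small}, we derive degree conditions for a smallest counterexample. The free non-edges are counted in Section~\ref{sec:free}, and the remaining edges are bounded in two different ways in Section~\ref{sec:two}. These estimates are combined in Section~\ref{sec:proof}.

\subsection{Preliminaries: configurations and their weight}\label{sec:prelim}

We write $N(v)$ and $d(v)$ for the neighbourhood and the degree of $v$. The number of edges inside a set $U$ is $e(U)$, and the number of edges between disjoint sets $U$ and $U'$ is $e(U,U')$. We let $a_+=\max\{a,0\}$ and $\lambda=k/(k+2)$. In all of Section~\ref{sec:main}, $k$ is larger than a suitable absolute constant, and the constants in $O(\cdot)$ are absolute.

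\begin{definition}\label{def:conf}
A \emph{configuration} is a graph $G$ with a partition $(X,Y)$ of its vertices, such that every edge inside $X$ can be written as $xy$, where $y$ has a neighbour $w\in Y$ with $p(x,w)\leq k$.
\end{definition}

For each edge inside $X$, we fix one such choice. We orient the edge from its \emph{tail} $x$ to its \emph{head} $y$, and we say that it is \emph{served} by $w$. For $w\in Y$, let
\[
C(w)=\{x\in X : p(x,w)\leq k\},\qquad c(w)=|C(w)|,\qquad t(w)=|N(w)\cap X|,\qquad d_Y(w)=|N(w)\cap Y|.
\]

\begin{observation}\label{obs}
If $w$ serves an edge with tail $x$, then $x\in C(w)$, and the head is a common neighbour of $x$ and $w$. Hence $w$ serves at most $k$ edges with any given tail. Moreover, if $G$ has order $n$ and $x\in C(w)$, then $d(x)+d(w)\leq n+k$.
\end{observation}

Fix a positive integer $\tau$. The \emph{weight} of a configuration of order $n$ is
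\begin{equation}\label{eq:wt}
\wt(G)=e(X)+e(Y)+\sum_{w\in Y}\big(t(w)-\tau\big)_+-\sum_{w\in Y}\big(d(w)-\tfrac{2n}{3}\big)_+ .
\end{equation}
So we count the edges of $G$, except that each vertex of $Y$ has up to $\tau$ of its edges to $X$ ignored, and pays a penalty if its degree is large.

\begin{proposition}\label{prop}
There is an absolute constant $k_0$ such that, for all $k\geq k_0$ and all $\tau$, every configuration of order $n\leq\tau^2$ satisfies $2\wt(G)\leq\lambda n^2+4k\tau n$.
\end{proposition}

Until the end of the proof of Proposition~\ref{prop}, we fix $k$ and $\tau$, and we let $G$ be a counterexample of smallest order $n$. We put $m=n/(k+2)$, so that $\lambda n=km$ and $\lambda n^2=k(k+2)m^2$.

\subsection{Degrees in a smallest counterexample}\label{sec:small}

Since $n^2-2e(G)=\sum_v(n-d(v))$, we have
\[
2mn-4k\tau n>n^2-2\wt(G)\geq\sum_{w\in Y}\Big(n-d(w)+2\big(d(w)-\tfrac{2n}{3}\big)_+\Big)\geq \frac{n}{3}|Y|.
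\]
Together with $(k+2)m=n\leq\tau^2$, this gives
\begin{equation}\label{eq:sizes}
|Y|<6m,\qquad m>2k\tau,\qquad \tau>2k(k+2).
\end{equation}
We split $Y$ into three sets:
\[
Z=\{w\in Y: t(w)\leq k\},\qquad W_1=\{w\in Y:t(w)>\tau\},\qquad W_2=\{w\in Y:k<t(w)\leq\tau\}.
\]
Let $W=W_1\cup W_2$, $z=|Z|$ and $\omega=|W|$. Let $F$ be obtained from $G$ by deleting all edges between $X$ and $Z\cup W_2$.

To \emph{remove} a set $U$ of vertices means to delete $U$ together with all edges served by vertices of $U$. No value $p(x,w)$ increases, so the result is again a configuration. The sum of the first three terms of~\eqref{eq:wt} decreases by at most the number of deleted edges of $F$. If $|U|=j$ with $1\leq j\leq k+2$, then by the minimality of $G$, the weight decreases by more than
\begin{equation}\label{eq:loss}
\lambda jn-\tfrac12\lambda j^2+2k\tau j\;\geq\; j(km+k\tau+k).
\end{equation}

\begin{lemma}\label{lem:deg}
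Every $x\in X$ has degree more than $km+k\tau+k$ in $F$. Every $w\in Y$ satisfies $d(w)<2m$ and $c(w)>0.9m$. Moreover, removing at most $k+2$ vertices decreases the weight by at most the number of deleted edges of $F$.
\end{lemma}

\begin{proof}
When one vertex is removed, the penalties of the remaining vertices of $Y$ increase by less than $6m$ in total. Thus \eqref{eq:loss} gives $d(x)>(k-6)m$ for all $x\in X$. For $w\in Y$, the edges at $w$ minus the penalty of $w$ contribute at most $2n/3$ to the weight. So \eqref{eq:loss} gives $2n/3+kc(w)+6m>km$, and therefore $C(w)\neq\emptyset$. By Observation~\ref{obs}, $d(w)<8m+k<9m$.

As $9m\leq\frac23(n-k-2)$, all penalties are zero, both in $G$ and after the removal of at most $k+2$ vertices. This proves the last statement. Applying \eqref{eq:loss} again to a single vertex $x\in X$ proves the first one, and then Observation~\ref{obs} gives $d(w)<2m$. Finally, applying \eqref{eq:loss} to $w$ gives $d(w)+kc(w)>km$, so $c(w)>(k-2)m/k\geq 0.9m$.
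\end{proof}

The next lemma limits the number of tails that a vertex of $W$ can serve.

\begin{lemma}\label{lem:crit}
The following properties hold.
\begin{itemize}
\item[(a)] If $w\in W_1$, then $c(w)<2m-z$.
\item[(b)] If $w\in W_2$, then $c(w)<n-(k+1)(z+|W_2|)+d_Y(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each vertex of $C(w)$ has at most $k$ neighbours in $N(w)\cap X$. Since $c(w)\leq\tau^2$ and $t(w)>\tau$, some $y\in N(w)\cap X$ has at most $k\tau$ neighbours in $C(w)$. The degree of $y$ in $F$ is then at most $n-z-c(w)+k\tau$, and we conclude by Lemma~\ref{lem:deg}.

(b) Choose a set $U$ of $k+1$ neighbours of $w$ in $X$, and remove $U\cup\{w\}$. This deletes $d_Y(w)$ edges of $F$ at $w$. Every other deleted edge of $F$ either joins some vertex $v\in X\cup W_1$ to $U$, or is served by $w$ and has some tail $v\in C(w)$. For a given $v\in C(w)$ there are at most $k$ such edges in total, since their other ends are common neighbours of $v$ and $w$. For any other $v\in X\cup W_1$ there are at most $k+1$. By \eqref{eq:loss} and Lemma~\ref{lem:deg},
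\[
kn=(k+2)km<d_Y(w)+(k+1)(n-z-|W_2|)-c(w).\qedhere
\]
\end{proof}

\subsection{Free non-edges}\label{sec:free}

Let $B$ be the set of vertices of $X$ having a neighbour in $Z$, and let $R=X\setminus B$. Put $b=|B|$ and $r=|R|$. For $w\in W$, let $c_B(w)=|C(w)\cap B|$ and $c_R(w)=|C(w)\cap R|$. From now on, $\sum_w$ is a sum over $W$. Note that every edge with its head in $R$ is served by a vertex of $W$.

It may help to keep in mind the example of Section~\ref{sec:all}. Up to a few vertices, it has $W=\emptyset$ and $z=r=m$, the set $B$ is a clique of size $km$, and $R$ is an independent set joined to all of $B$. The non-edges inside $B$, and those between $R$ and $B$, are our free non-edges. We shall see that they arise whenever the graph has edges at $Y$ that this example does not have.

For $y\in B$, let $s(y)=|N(y)\cap Z|$, and call $y$ \emph{private} if $s(y)=1$. For $u\in Z$, let
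\[
\theta(u)=\Big(\sum_{y\in N(u)\cap X}\frac{1}{s(y)}-(k-1)\Big)_+\in[0,1].
\]
If $\theta(u)>0$, then $t(u)=k$, at least $k-1$ neighbours of $u$ are private, and $\theta(u)\leq 1/s(y)$ for all $y\in N(u)\cap X$. Hence
\begin{equation}\label{eq:theta}
\sum_{u\in N(y)\cap Z}\theta(u)\leq 1\qquad\text{for all }y\in B.
\end{equation}
Define
\[
\Theta=\sum_{u\in Z}\theta(u),\qquad \varphi=z-\Theta,\qquad \beta=kz-b,\qquad \theta_w=\sum_{u\in N(w)\cap Z}\theta(u)\quad(w\in W).
\]
We have $b=\sum_{u\in Z}\sum_{y\in N(u)\cap X}1/s(y)\leq (k-1)z+\Theta$. Also, $|N(w)\cap Z|\leq\theta_w+\sum_{u\in Z}(1-\theta(u))$. Therefore
\begin{equation}\label{eq:phi}
0\leq\varphi\leq\beta\qquad\text{and}\qquad d_Y(w)\leq\theta_w+\varphi+\omega\quad\text{for all }w\in W.
\end{equation}

We first deal with the edges inside $Z$.

\begin{lemma}\label{lem:ZZ}
We have $e(B)+e(Z)\leq\frac12(b^2+z^2-\Theta^2)+\sum_w c_B(w)$.
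\end{lemma}

\begin{proof}
Let $T$ be the sum of $\theta(u)\theta(u')$ over the edges $uu'$ inside $Z$. The non-negative numbers $1-\theta(u)\theta(u')$, for $(u,u')\in Z\times Z$, add up to $z^2-\Theta^2$. Thus $e(Z)\leq\frac12(z^2-\Theta^2)+T$. It suffices to show that $T$ is at most the number of non-edges inside $B$ plus $\sum_w c_B(w)$.

Let $uu'$ be an edge with $\theta(u)\theta(u')>0$. If some $y\in N(u)\cap X$ and some $y'\in N(u')\cap X$ are distinct and non-adjacent, we charge $\theta(u)\theta(u')$ to one such non-edge. By \eqref{eq:theta}, each non-edge receives at most~$1$ in total.

Otherwise, let $v$ and $v'$ be private neighbours of $u$ and $u'$, respectively. Then $v$ and $u'$ have $k+1$ common neighbours, namely $u$ and the vertices of $N(u')\cap X$. So $v\notin C(u')$, and similarly $v'\notin C(u)$. It follows that the edge $vv'$ is served by a vertex of $W$. There are at least $(k-1)^2$ such edges $vv'$, and we charge $1/(k-1)^2$ to each of them. No edge is charged twice, because $vv'$ determines $uu'$. The vertices of $W$ serve at most $k\sum_w c_B(w)$ edges inside $B$, and $k\leq (k-1)^2$, so we are done.
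\end{proof}

Next, choose pairwise disjoint sets $L(w)\subseteq N(w)\cap R$, for $w\in W$, each of size $\ell(w)\leq k-1$, so that their union $L$ is as large as possible. Let $\ell=|L|$. Let $M$ be the number of non-edges between $R$ and $B$. Let $g$ be the number of edges that have their tail in $R$ and their head in $B$, and are served by a vertex of $W$. The next two lemmas use half of $M$ for the edges between $W$ and $Z$, and the other half for the edges between $W$ and $B$.

\begin{lemma}\label{lem:WZ}
We have $\frac12\sum_w\ell(w)\theta_w\leq\frac12M+\frac{g}{k}+\sum_wc_B(w)$.
\end{lemma}

\begin{proof}
Consider $w\in W$, $y\in L(w)$ and $u\in N(w)\cap Z$ with $\theta(u)>0$. If $y$ has a non-neighbour in $N(u)\cap X$, we charge $\theta(u)$ to one such non-edge. Since $y$ determines $w$, each non-edge between $R$ and $B$ receives at most~$1$, by \eqref{eq:theta}.

Otherwise, $y$ and $u$ have $k+1$ common neighbours, one of which is $w$. So $y\notin C(u)$. Each edge from $y$ to a private neighbour of $u$ is therefore served by a vertex of $W$, whichever way it is oriented. There are at least $k-1$ such edges, and we charge $1/(k-1)$ to each. Again no edge is charged twice. The vertices of $W$ serve at most $g+k\sum_wc_B(w)$ edges between $R$ and $B$. Hence
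\[
\sum_w\ell(w)\theta_w\leq M+\frac{g+k\sum_wc_B(w)}{k-1},
\]
which implies the statement.
\end{proof}

\begin{lemma}\label{lem:WB}
We have $e(W,B)\leq\frac12M+5\sum_wc_B(w)+16\omega^2+2k\omega$.
\end{lemma}

\begin{proof}
If $c_R(w)<m/2$, then Lemma~\ref{lem:deg} gives $c_B(w)>0.4m$ and $d(w)<2m<5c_B(w)$. This accounts for all edges at such vertices $w$.

Suppose that $c_R(w)\geq m/2$. Each vertex of $C(w)$ has at most $k$ neighbours in $N(w)$. So at most $2k$ vertices of $N(w)\cap B$ are adjacent to more than half of $C(w)\cap R$. This accounts for at most $2k\omega$ edges in total. For each remaining edge $wy$ with $y\in B$, the vertex $y$ has at least $m/4$ non-neighbours in $R$. If $\omega\leq m/8$, there are thus at most $M/2$ remaining edges. If $\omega>m/8$, there are at most $2m\omega<16\omega^2$ of them.
\end{proof}

Let $Q=e(R)+e(W,R)+g/k$. The weight of $G$ is at most $e(X)+e(Y)+e(W,X)$. We have $e(R,B)=rb-M$, and \eqref{eq:phi} gives $e(W,Z)+e(W)\leq\sum_w\theta_w+\omega\varphi+\omega^2$. Adding Lemmas~\ref{lem:ZZ}, \ref{lem:WZ} and~\ref{lem:WB}, we obtain
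\begin{equation}\label{eq:sum}
\wt(G)\leq\frac{b^2+z^2-\Theta^2}{2}+rb+Q+\sum_w\Big(7c_B(w)+\theta_w-\frac{\ell(w)\theta_w}{2}\Big)+\omega\varphi+17\omega^2+2k\omega.
\end{equation}

\subsection{Two bounds on the edges at $R$}\label{sec:two}

It remains to bound $Q$. We use the following parameters, all of which vanish in the example:
\[
h=m-z,\qquad \delta=r+\omega-m,\qquad \gamma=(k-1)|W_2|,\qquad J=(k-1)\omega-\ell\geq 0.
\]
From $n=z+b+r+\omega$ and $b=kz-\beta$, we get
\begin{equation}\label{eq:delta}
\delta=(k+1)h+\beta\qquad\text{and}\qquad b=km-\delta+h.
\end{equation}

The first bound counts each edge at the pair to which it is assigned.

\begin{lemma}\label{lem:first}
We have $Q+(k-1)\sum_wc_B(w)\leq km\omega+\gamma(\delta-\gamma)+(k-1)\sum_w\theta_w+\omega(\gamma+2|\delta|)$.
\end{lemma}

\begin{proof}
For $x\in R$ and $w\in W$, count the edges with tail $x$ that are served by $w$, and also the edge $xw$ if it exists. This number is at most $k$ if $x\in C(w)$, and at most $1$ otherwise. Every edge that contributes to $Q$ is counted for some such pair. So $Q\leq\sum_w((k-1)c_R(w)+r)$, and the left-hand side of the statement is at most $\sum_w((k-1)c(w)+r)$. Note that $r\leq m+|\delta|$.

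If $w\in W_1$, then $c(w)<m+h$ by Lemma~\ref{lem:crit}(a). Since $(k+1)h\leq\delta$, we get
\[
(k-1)c(w)+r\leq km+2|\delta|.
\]
If $w\in W_2$, then Lemma~\ref{lem:crit}(b), \eqref{eq:phi} and \eqref{eq:delta} give
\[
c(w)<m+(k+1)h-\gamma+\theta_w+\varphi+\omega\leq m+\delta-\gamma+\theta_w+\omega,
\]
and so $(k-1)c(w)+r\leq km+(k-1)(\delta-\gamma+\theta_w+\omega)+|\delta|$. Summing over $W$ proves the lemma.
\end{proof}

The second bound trades the edges inside $R\setminus L$ for non-edges between $R\setminus L$ and $L$.

\begin{lemma}\label{lem:second}
We have $Q\leq km\omega-mJ+\ell\delta-\frac12\ell^2+\omega|\delta|$.
\end{lemma}

\begin{proof}
Let $A=R\setminus L$. The edges inside $L$ contribute at most $\ell^2/2$ to $Q$, and those between $W$ and $L$ at most $\omega\ell$. At most $k\omega\ell$ of the edges counted by $g$ have their tail in $L$, so they contribute at most $\omega\ell$. The rest of $Q$ is the sum, over $x\in A$ and $w\in W$, of the quantity $q(x,w)$ obtained by adding:
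\begin{itemize}
\item the number of neighbours of $x$ in $L(w)\cup\{w\}$;
\item the number of edges served by $w$ with tail $x$ and head in $A$;
\item $1/k$ times the number of edges served by $w$ with tail $x$ and head in $B$.
\end{itemize}

We claim that $q(x,w)\leq\ell(w)+1$. If $x\notin C(w)$, only the first item contributes, and the claim is clear. Let $x\in C(w)$. If $\ell(w)=k-1$, then $q(x,w)\leq p(x,w)\leq k$, because the edges that are counted lie on distinct paths of length at most $2$ from $x$ to $w$. If $\ell(w)<k-1$, then $w$ has no neighbour in $A$, by the maximality of $L$. The three items are then at most $\ell(w)$, $0$ and $1$. This proves the claim.

Hence $Q\leq(\ell+\omega)(r-\ell)+\frac12\ell^2+2\omega\ell$. Substituting $r=m+\delta-\omega$ and $(\ell+\omega)m=km\omega-mJ$, this bound becomes $km\omega-mJ+\ell\delta-\frac12\ell^2+\omega\delta-\omega^2$.
\end{proof}

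\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now combine these estimates.

\begin{proof}[Proof of Proposition~\ref{prop}]
We add $\frac1{16}$ times the inequality of Lemma~\ref{lem:first} to $\frac{15}{16}$ times that of Lemma~\ref{lem:second}, and insert the result in \eqref{eq:sum}. The terms $7c_B(w)$ are absorbed, since $(k-1)/16\geq 7$. The terms involving $\theta_w$ become
\[
\theta_w\Big(1+\frac{k-1}{16}-\frac{\ell(w)}{2}\Big)\leq\theta_w\Big(\frac k8-\frac{\ell(w)}{2}\Big).
\]
This is at most $0$ if $\ell(w)\geq k/4$. Otherwise, as $\theta_w\leq d(w)<2m$, it is at most $km/4\leq\frac12m(k-1-\ell(w))$. So these terms add up to at most $mJ/2$, and
\begin{equation}\label{eq:almost}
2\wt(G)\leq P+\tfrac18\gamma(\delta-\gamma)+\tfrac{15}{16}(2\ell\delta-\ell^2)-\tfrac78mJ+4k\omega+O\big(\omega(\omega+\varphi+\gamma+|\delta|)\big),
\end{equation}
where $P=b^2+z^2-\Theta^2+2rb+2km\omega$.

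To compute $P$, we use $b+r+\omega=(k+1)m+h$, $r+\omega=m+\delta$, $\Theta=z-\varphi$ and \eqref{eq:delta}:
\begin{align*}
P&=\big((k+1)m+h\big)^2-(m+\delta)^2+2(m-h)\varphi-\varphi^2+2\omega(km-b)\\
&=\lambda n^2-2m(\beta-\varphi)-\delta^2-\varphi^2+h^2-2h\varphi+2\omega(\delta-h).
\end{align*}
Moreover,
\[
-\delta^2+\tfrac18\gamma(\delta-\gamma)+\tfrac{15}{16}(2\ell\delta-\ell^2)=-\tfrac{15}{16}(\delta-\ell)^2-\tfrac1{16}(\delta-\gamma)^2-\tfrac1{16}\gamma^2.
\]
Let
\[
\Lambda=m(\beta-\varphi)+mJ+\varphi^2+(\delta-\ell)^2+(\delta-\gamma)^2+\gamma^2,
\]
which is a sum of non-negative terms. Then \eqref{eq:almost} implies
\begin{equation}\label{eq:last}
2\wt(G)\leq\lambda n^2+4k\omega-\frac{\Lambda}{16}+O\big((\omega+|h|)(\omega+|h|+\varphi+\gamma+|\delta|)\big).
\end{equation}

Each of $\varphi$, $\gamma$, $|\delta|$ and $\ell$ is $O(\sqrt\Lambda)$. By \eqref{eq:sizes}, both $J\leq k\omega$ and $\beta-\varphi\leq kz$ are less than $6km$. Hence $J^2$ and $(\beta-\varphi)^2$ are at most $6k\Lambda$. Since
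\[
(k-1)\omega=\ell+J\qquad\text{and}\qquad(k+1)h=\delta-\varphi-(\beta-\varphi),
\]
it follows that $\omega$ and $|h|$ are $O(\sqrt{\Lambda/k})$. The last term of \eqref{eq:last} is therefore $O(\Lambda/\sqrt k)$, which is at most $\Lambda/16$ when $k$ exceeds an absolute constant. Thus $2\wt(G)\leq\lambda n^2+4k\omega\leq\lambda n^2+4k\tau n$, and $G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $P_k$-critical of order $n$. The bound is trivial if $n<3k$, so let $n\geq 3k$. Let $X$ be the set of vertices of degree more than $2n/3$, and let $Y$ contain all other vertices. Any two vertices of $X$ have more than $n/3\geq k$ common neighbours.

By criticality, every edge lies on a path of length at most~$2$ whose ends $u,v$ satisfy $p(u,v)=k$. These ends cannot both be in $X$. For an edge inside $X$, the path thus has the form $xyw$, where $xy$ is the edge and $w\in Y$. So $(G,X,Y)$ is a configuration, and all its penalties are zero. With $\tau=\lceil\sqrt n\,\rceil$, Proposition~\ref{prop} gives
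\[
e(G)\leq\wt(G)+\tau n\leq\frac{\lambda n^2}{2}+(2k+1)\tau n\leq\frac{k}{2(k+2)}\,n^2+3kn^{3/2}.
\]
The statement about the limit follows from the lower bound of Theorem~\ref{thm:all}, which is proved next.
\end{proof}

\section{Counterexamples and bounds for every $k$}\label{sec:all}

Our construction adapts one of Loh and Ma~\cite[Section~2]{LM} for $k=1$, in which a nearly complete graph is joined to an independent set and matched to a sparse graph. We replace the matching by stars with $k$ leaves. One vertex of small degree then makes the edges at $k$ vertices of the clique critical.

For integers $a,z\geq 1$, the graph $G_{a,z}$ has the following four sets of vertices:
\begin{enumerate}
\item an independent set $A$ of size $a$;
\item a clique $B$, partitioned into sets $B_0,B_1,\ldots,B_z$ of size $k$;
\item an independent set $Z=\{w_1,\ldots,w_z\}$;
\item a clique $H$ of size $k$.
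\end{enumerate}
We add all edges between $A$ and $B$, all edges between $H$ and $Z\cup B_0$, and all edges between $w_i$ and $B_i$ for $1\leq i\leq z$. The order of $G_{a,z}$ is $a+(k+1)z+2k$.

\begin{proposition}\label{prop:constr}
The graph $G_{a,z}$ has property $P_k$, and each of its spanning subgraphs with property $P_k$ has at least $akz+\binom{kz}{2}+kz$ edges.
\end{proposition}

\begin{proof}
Suppose that a set $T$ of more than $k$ vertices contains $k$ vertices that are each adjacent to all other vertices of $T$. Then $p(u,v)\geq k$ for all distinct $u,v\in T$. This applies to $A\cup B\cup H$ (with $B_0$), to $Z\cup H$ (with $H$), and to $A\cup B\cup\{w_i\}$ (with $B_i$). Every pair of vertices lies in one of these sets, so $G_{a,z}$ has property $P_k$.

Let $x\in A\cup(B\setminus B_0)$ and $1\leq i\leq z$. We have $N(w_i)=B_i\cup H$, and $x$ has no neighbour in $H$. Hence $p(x,w_i)=k$, whether or not $x\in B_i$. A spanning subgraph with property $P_k$ must contain all of these paths. Together, they cover the edges between $A$ and $B\setminus B_0$, the edges inside $B\setminus B_0$, and the edges between $Z$ and $B\setminus B_0$.
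\end{proof}

For example, $k=3$ and $a=z=16$ give a $P_3$-critical graph of order $86$ with at least $1944$ edges, while Conjecture~\ref{conj} allows only $1932$.

For the upper bound, we follow the argument of F\"uredi~\cite{Furedi} for $k=1$, and we use two known results. The first is the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}: a graph of order $n$ with $o(n^3)$ triangles can be made triangle-free by deleting $o(n^2)$ edges. The second is the following.

\begin{lemma}[F\"uredi~\cite{Furedi}]\label{lem:Furedi}
In a graph of order $n$, the number of edges plus the number of pairs of vertices with no common neighbour is at most $n^2/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $n'=n-2k$, $z=\lfloor n'/(k+2)\rfloor\geq k+2$ and $a=n'-(k+1)z$. By Proposition~\ref{prop:constr}, a minimal spanning subgraph of $G_{a,z}$ with property $P_k$ is $P_k$-critical of order $n$, and its number of edges is at least
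\[
akz+\binom{kz}{2}+kz=\frac{kn'^2}{2(k+2)}-\frac{k(k+2)}{2}\Big(\frac{n'}{k+2}-z\Big)^2+\frac{kz}{2}\geq\frac{kn'^2}{2(k+2)}.
\]
Since $\frac{k}{2(k+2)}>\frac14$ for $k\geq 3$, this disproves Conjecture~\ref{conj}.

Now let $G$ be $P_k$-critical of order $n$, and call a pair $\{u,v\}$ \emph{critical} if $p(u,v)=k$. Form a tripartite graph on three copies $V_1,V_2,V_3$ of $V(G)$. Between $V_1$ and $V_2$, and between $V_2$ and $V_3$, join the copies of adjacent vertices. Between $V_1$ and $V_3$, join the copies of critical pairs. This graph has at most $kn^2$ triangles, so some set of $o(n^2)$ of its edges meets all of them.

These edges correspond to $o(n^2)$ edges and $o(n^2)$ critical pairs of $G$, which we discard. We also discard the at most $2k$ edges lying on the paths of length at most $2$ that join each discarded pair. The remaining graph $G_0$ has $e(G)-o(n^2)$ edges. Each of them lies on one of the $k$ paths joining some remaining critical pair. Such a pair has no common neighbour in $G_0$, so each of its $k$ paths contains at most one edge of $G_0$. Hence at least $e(G_0)/k$ pairs have no common neighbour in $G_0$. Lemma~\ref{lem:Furedi} gives $(1+1/k)\,e(G_0)\leq n^2/2$, as required.
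\end{proof}

\section{Conclusion}\label{sec:conclu}

Conjecture~\ref{conj} is true for $k=1$ by~\cite{DF}, and false for every $k\geq 3$ by Theorem~\ref{thm:all}. We have not decided the case $k=2$. There, our construction has $n^2/4-O(n)$ edges, so it agrees with the conjecture in the leading term while being far from the tripartite graph.

Theorem~\ref{thm:main} identifies the correct constant for $k\geq k_0$. We have not computed $k_0$, and the value given by our proof is large. For smaller $k$, we only know the two bounds of Theorem~\ref{thm:all}. The gap between the bounds for large $k$ is $O(kn^{3/2})$, and we expect that it can be made linear in $n$. This leads to the following.

\begin{question}
Is it true that $f_k(n)=\frac{k}{2(k+2)}\,n^2+O(n)$ for every fixed $k\geq 2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BE} B. Bollob\'as and P. Erd\H{o}s. An extremal problem of graphs with diameter 2. \emph{Mathematics Magazine} 48:281--283, 1975.

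\bibitem{CH} L. Caccetta and R. H\"aggkvist. On diameter critical graphs. \emph{Discrete Mathematics} 28:223--229, 1979.

\bibitem{DFH} A. Dailly, F. Foucaud and A. Hansberg. Strengthening the Murty-Simon conjecture on diameter 2 critical graphs. \emph{Discrete Mathematics} 342:3142--3159, 2019. arXiv:1812.08420.

\bibitem{DF} S. Das and J. Fox. A proof of the Murty--Simon conjecture on diameter-2-critical graphs. arXiv:2610.39032, 2026.

\bibitem{Furedi} Z. F\"uredi. The maximum number of edges in a minimal graph of diameter 2. \emph{Journal of Graph Theory} 16:81--98, 1992.

\bibitem{HW} D. Hanson and P. Wang. A note on extremal total domination edge critical graphs. \emph{Utilitas Mathematica} 63:89--96, 2003.

\bibitem{LM} P.-S. Loh and J. Ma. Diameter critical graphs. \emph{Journal of Combinatorial Theory, Series B} 117:34--58, 2016. arXiv:1406.6736.

\bibitem{Murty} U. S. R. Murty. On critical graphs of diameter 2. \emph{Mathematics Magazine} 41:138--140, 1968.

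\bibitem{Plesnik} J. Plesn\'ik. Critical graphs of given diameter. \emph{Acta Facultatis Rerum Naturalium Universitatis Comenianae, Mathematica} 30:71--93, 1975.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, Colloquia Mathematica Societatis J\'anos Bolyai 18, pages 939--945, 1978.

\bibitem{WZZ} X. Wang, Y. Zhang and X. Zhu. Improved bound on the number of edges of diameter-$k$-critical graphs. arXiv:2409.17491, 2024.

\end{thebibliography}

\end{document}
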